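\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbf Z}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Lk}{{\rm Lk}}
\newcommand{\Po}{{\rm Po}}

\begin{document}

\title{The sharp threshold for the homotopical dimension of random 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 2-complex may have the homotopy type of a graph without being collapsible to one. We prove that in the Linial--Meshulam model the two properties have the same threshold. More precisely, if $np\to c$ with $\gamma_2=2.455\ldots<c<\infty$, then with probability tending to $1$ the fundamental group is the free product of a single one-ended hyperbolic group and a free group, whose rank we find asymptotically. The group was known to be free for $c<\gamma_2$ and non-free for $c>2.753\ldots$. We also determine, for every fixed $k$, the threshold and the limiting probability for collapsibility in $k$ steps, confirming a conjecture of Cohen, Farber and Kappeler.
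\end{abstract}

\section{Introduction}

One of the first questions about the random graphs of Erd\H{o}s and R\'enyi \cite{ER} was when they cease to be forests. For 2-complexes this question splits into several. One may ask when a complex ceases to be collapsible to a graph, when it ceases to be homotopy equivalent to a graph, and when it acquires 2-dimensional homology.

We work in the model $G(\Delta_n^{(2)},p)$ of Linial and Meshulam \cite{LM}. A random complex $Y\in G(\Delta_n^{(2)},p)$ contains the complete graph on $n$ vertices, and each of the $\binom n3$ triangles is a face of $Y$ with probability $p=p(n)$, independently. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

Cohen, Farber and Kappeler \cite{CFK} studied collapses in which each step removes all faces having a free edge. They proved that a.a.s.\ $k$ steps reduce $Y$ to a graph if $p\ll n^{-1-2/(k+1)}$, and fail to do so if $p\gg n^{-1-1/(3\cdot2^{k-1}-1)}$. They conjectured that the second exponent is the exact value of their invariant $\tilde\mu_{k,r}$, which governs the problem. Their theorem shows that $Y$ is homotopically one-dimensional for $p\ll n^{-1-\epsilon}$, and this was extended to $p\ll n^{-1}$ in \cite{CCFK}.

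For $p=c/n$ the first and the third question have since been answered, apart from the tetrahedra of $Y$, whose expected number is bounded. The threshold for collapsibility is
\[
\gamma_2=\min_{0<y<1}\frac{-\log(1-y)}{y^2}=2.455\ldots,
\]
by the work of Aronshtam, Linial, \L uczak, Meshulam and Peled \cite{ALLM,AL,LP}. The threshold for real homology is a larger constant $c_2=2.753\ldots$, see \cite{LP1,LP}. As for the second question, Costa and Farber \cite{CF} showed that $\pi_1(Y)$ is not free for $c>3$. Newman \cite{N} showed that it is free for $c<\gamma_2$ and not free for $c>c_2$, and asked what happens in between. There the second Betti number gives no obstruction. Neither does the mere failure of collapsibility, as the dunce hat shows.

In this paper we answer Newman's question and close the gap in the theorem of \cite{CFK}. For $c>\gamma_2$ let $u=u(c)$ be the largest root of $u=1-e^{-cu^2}$, and put
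\[
\rho(c)=(1-u)(1+cu^2)-\frac c3\,(1-u^3).
\]
We prove the following.

\begin{theorem}\label{main}
Let $Y\in G(\Delta_n^{(2)},p)$.

(a) Fix $k\ge1$, and suppose that $n^{3\cdot2^k}p^{3\cdot2^k-2}\to a\in[0,\infty]$. Then the probability that $Y$ is collapsible to a graph in at most $k$ steps tends to $e^{-a/6}$. In particular, the threshold for this property is $n^{-1-1/(3\cdot2^{k-1}-1)}$.

(b) Suppose that $np\to c$, where $\gamma_2<c<\infty$. Then a.a.s.
\[
\pi_1(Y)\cong G_1*F_r,\qquad r=(\rho(c)+o(1))\binom n2,
\]
where $G_1$ is a one-ended hyperbolic group of cohomological dimension $2$ and $F_r$ is free of rank $r$.
\end{theorem}

Together with the known results below $\gamma_2$, this gives:

\begin{corollary}\label{cormain}
Let $np\to c\in[0,\infty]$, where $c\ne\gamma_2$. The probability that $Y$ is homotopy equivalent to a graph and the probability that $Y$ is collapsible to a graph have the same limit. It equals $e^{-c^4/24}$ for $c<\gamma_2$ and $0$ for $c>\gamma_2$. The group $\pi_1(Y)$ is a.a.s.\ free if $c<\gamma_2$, and a.a.s.\ not free if $\gamma_2<c<\infty$.
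\end{corollary}

For $c<\gamma_2$ the rank of $\pi_1(Y)$ is $(1-c/3+o(1))\binom n2$. So at $\gamma_2$ the normalized rank of the free factor jumps from about $0.18$ to about $0.12$. We do not treat the critical case $np\to\gamma_2$.

Theorem \ref{main} is proved in the last subsection. Part (b) rests on two results. Theorem \ref{split} reads off the free product decomposition of $\pi_1(Y)$ from a subcomplex of the core whose links have no small cuts. Such a subcomplex is obtained by deleting a small proportion of the faces and collapsing. Theorem \ref{stable} states that almost all of the core of a random complex survives any such deletion.

Several ideas come from elsewhere. Detecting free splittings by cuts in links goes back to Whitehead; see \cite{BM,W} for nonpositively curved complexes. Our finite cocycles are a form of Dunwoody's tracks \cite{D}. The proof of Theorem \ref{stable} uses trees that branch along every path, as in Riordan \cite{R} and Linial--Peled \cite{LP}, and a division into heavy and light vertices in the spirit of \cite{ALLM}. Lemma \ref{giant} adapts a sprinkling argument familiar for the giant component, compare \cite{LuM}.

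\section{Collapses and splittings of a 2-complex}

\subsection{Basic definitions}

All complexes are simplicial, locally finite and of dimension at most $2$. We write $v(S)$, $e(S)$, $f(S)$ for the numbers of vertices, edges and faces (2-simplexes) of $S$. A \emph{tetrahedron} is the boundary of a 3-simplex.

Two distinct faces are \emph{adjacent} if they share an edge. This defines a distance $d(\sigma,\tau)$ between faces, and $N_j(\sigma)$ denotes the union of the faces within distance $j$ of $\sigma$. A complex is \emph{strongly connected} if it is a union of faces at finite distance from each other. The maximal strongly connected subcomplexes are the \emph{strong components}.

An edge is \emph{free} if it lies in exactly one face. A \emph{step} of collapsing removes each face having a free edge, together with one such edge. We call a complex \emph{closed} if it is a union of faces and has no free edge. The \emph{core} $C(Y)$ is the union of all closed subcomplexes of $Y$. A finite complex collapses onto the union of its core and a graph.

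A finite strongly connected complex $S$ can be assembled from any strongly connected subcomplex by adding faces one at a time, each adjacent to an earlier one. Each face brings at most one new vertex. Hence $v-f$ never increases, and $v(S)\le f(S)+2$. If equality holds, $S$ is called a \emph{2-tree}. An \emph{immersion} is a simplicial map which sends faces to faces, and adjacent faces to distinct faces.

\begin{lemma}\label{tree}
Let $T$ be a 2-tree.
\begin{enumerate}
\item[(a)] Every strongly connected subcomplex $S\subset T$ is a 2-tree, and edge-path distances in $S$ agree with those in $T$.
\item[(b)] Every 3-cycle of $T$ bounds a face, and no vertex link of $T$ contains a cycle.
\item[(c)] Every immersion of a 2-tree into $T$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
However $T$ is assembled, each added face brings a new vertex, joined to the two ends of an old edge. This creates no shortcut and no unfilled 3-cycle. The cone over a cycle has $v=f+1$. This proves (a) and (b). For (c), assemble the source, and suppose that the part assembled so far is embedded. The next face cannot have the same image as an earlier one, since the two would be adjacent. So its image is a new face, and it brings a new vertex.
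\end{proof}

\subsection{Collapsibility in $k$ steps}

As in \cite{CFK}, let $S_0$ be a triangle, called the center, and obtain $S_k$ from $S_{k-1}$ by attaching a triangle with a new vertex to each free edge. Then $S_k$ is a 2-tree with six automorphisms, $v_k=3\cdot2^k$ vertices and $f_k=v_k-2$ faces. The center of an embedded copy of $S_k$ survives $k$ steps of collapsing.

\begin{lemma}\label{images}
Let $k\ge1$. If $Y$ is not collapsible to a graph in at most $k$ steps, there is an immersion $\psi:S_k\to Y$. If $\psi$ is not an embedding, its image $S$ satisfies $v(S)/f(S)<v_k/f_k$.
\end{lemma}

\begin{proof}
If a face survives $j+1$ steps, then each of its edges lies in another face which survives $j$ steps. This lets us construct $\psi$ from the center outwards.

Suppose that $\psi$ is not an embedding. Then $v(S)\le f(S)+1$ by Lemma \ref{tree}(c). Since $v_k/f_k=1+2/f_k$, we may assume that $v(S)=f(S)+1$, and we must show that $f(S)>f_k/2$.

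Assemble $S_k$ from its center. Let $\tau$ be the first face at which $\psi$ ceases to be injective, and put $\sigma=\psi(\tau)$. As in the last proof, $\sigma$ is not the image of an earlier face. All its vertices, however, are images of earlier vertices. Let $S'$ be the union of the faces of $S_k$ that can be reached from the center without meeting a face mapped to $\sigma$. It contains all faces earlier than $\tau$. The strongly connected complex $\psi(S')\cup\sigma\subset S$ has $v-f\ge1$, and it has the same vertices as $\psi(S')$. So $\psi(S')$ is a 2-tree, and $\psi$ embeds $S'$.

The rest of $S_k$ consists of branches attached to $S'$ along edges which are mapped to distinct edges of $\sigma$. By Lemma \ref{tree}(b) there are at most two branches. At most one is attached to the center, since two edges determine a face. Hence
\[
f(S)\ge f_k-(2^k-1)-(2^{k-1}-1)=3\cdot2^{k-1}>f_k/2.\qedhere
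\]
\end{proof}

Thus every forbidden pseudo-surface of \cite{CFK} has a subcomplex with $v/f\le v_k/f_k$. In the notation of that paper this says $\tilde\mu_{k,r}\le1+1/(3\cdot2^{k-1}-1)$. The opposite inequality is proved there, so the conjectured equality holds.

\subsection{Strips in the universal cover}

For the rest of this section $Y$ is a complex on $n$ vertices with complete 1-skeleton, $X$ is its universal cover and $G=\pi_1(Y)$. We assume that for some integer $\kappa\ge1$,
\begin{equation}\label{iso}
\text{every edge loop of length $j$ in $X$ has a filling with at most $\kappa j$ faces.}
\end{equation}
Then the 1-skeleton of $X$ is hyperbolic, with a constant depending only on $\kappa$. Hence there is an integer $\ell=\ell(\kappa)$ such that every closed edge path of positive length has a non-geodesic subpath of length at most $\ell$; see \cite[III.H.2.9 and III.H.1.13--1.15]{BH}.

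Fix integers $M\ge1$ and $3\le g<n$, and put
\[
R=2\ell\kappa,\qquad L=\ell(g+1)+R+2.
\]
It will be essential that $R$ does not depend on $M$ or $g$. A face $\sigma$ is \emph{regular} if $N_L(\sigma)$ is a 2-tree and $N_{R+2}(\sigma)$ has at most $M$ faces. Since 2-trees are simply connected, the lifts of a regular face of $Y$ are regular in $X$.

A \emph{strip} is a sequence $\tau_0,\dots,\tau_m$ of faces of $X$ in which consecutive faces are adjacent and consecutive edges $\tau_{i-1}\cap\tau_i$ are distinct. Gluing copies of the $\tau_i$ along these edges gives a 2-tree $\Sigma$ immersed in $X$. The faces of $\Sigma$ containing a given vertex form an interval, the \emph{fan} of that vertex. A fan is \emph{short} if it has at most $g+1$ faces. It is \emph{wide} if its first and last faces are at distance greater than $R+1$ in $X$.

\begin{lemma}\label{strip}
Let $\tau_0,\dots,\tau_m$, $m\ge1$, be a strip of regular faces in which every fan is short or wide. Then $\tau_0\ne\tau_m$.
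\end{lemma}

\begin{proof}
Suppose that $\tau_0=\tau_m$. Let $a$ be the vertex of $\Sigma$ lying only in its first face, and let $b\neq a$ be the vertex of its last face with the same image in $X$. Let $P$ be a shortest edge path from $a$ to $b$ in $\Sigma$.

Let $x$ be an interior vertex of $P$. In the first face of its fan, the edge opposite to $x$ either contains $a$ or separates $a$ from $x$. So $P$ meets this edge before $x$ and, being shortest, goes from there directly to $x$. Thus $P$ reaches $x$ along an edge of the first face of the fan. Likewise it leaves $x$ along an edge of the last face.

Take a shortest subpath $P'$ of $P$ whose image is not geodesic. Its length is between $2$ and $\ell$. Let $P''$ be a geodesic in $X$ between the ends of this image. By minimality, either the two paths form a simple loop, or $P'$ runs along one edge of $X$ and back. In both cases they lie in a strongly connected subcomplex $D\subset X$ with at most $R$ faces. This is clear in the second case. In the first, by (\ref{iso}) the loop bounds a $\Z_2$-chain with at most $R$ faces. The boundary of each strong component of this chain is a cycle contained in the loop, so one component is bounded by the whole loop.

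It follows that the fans of the interior vertices of $P'$ are not wide. Hence they are short. Their union $\Sigma'$ is strongly connected, contains $P'$, and has at most $\ell(g+1)$ faces. Therefore $D$ and the image of $\Sigma'$ lie in a 2-tree $N_L(\tau_i)$. By Lemma \ref{tree}(a),(c), the image of $P'$ is a shortest path in this 2-tree. But $P''$ is shorter, a contradiction.
\end{proof}

\subsection{Tight subcomplexes and finite cocycles}

\begin{definition}\label{tight}
A closed subcomplex $Z\subset Y$, all of whose faces are regular in $Y$, is \emph{tight} if for each vertex $v$ the other $n-1$ vertices are partitioned into at most $n/g$ \emph{classes} so that:
\begin{enumerate}
\item[(a)] no edge of the link $\Lk_Z(v)$ joins two different classes;
\item[(b)] whenever a class is divided into two sets of size at least $g$, more than $M$ edges of $\Lk_Z(v)$ join these sets.
\end{enumerate}
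\end{definition}

\begin{lemma}\label{clean}
One can delete from $Y$ its irregular faces and at most $Mn^2/g$ further faces so that the core of the resulting complex is tight.
\end{lemma}

\begin{proof}
Start with one class at each vertex, delete the irregular faces, and pass to the core. As long as (b) fails for some division of a class, split that class, delete the at most $M$ faces corresponding to the joining edges, and pass to the core again. Property (a) is preserved. Every class has at least $g$ elements, so there are at most $n/g$ classes, and fewer than $n/g$ splittings, at each vertex.
\end{proof}

Let $Z$ be tight, and let $\hat Z$ be its preimage in $X$. The classes lift to a partition of the neighbors of each vertex $x$ of $X$. For such a class $U$, let $\chi_{x,U}$ be the indicator function of the edges of $\hat Z$ joining $x$ to $U$. By property (a) it is a $\Z_2$-cocycle on $\hat Z$. We call it a \emph{star cocycle}.

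\begin{theorem}\label{cocycle}
Every finitely supported 1-cocycle on $\hat Z$ with coefficients in $\Z_2$ is a finite sum of star cocycles.
\end{theorem}

\begin{proof}
Add star cocycles to the given cocycle so as to make its support as small as possible. Suppose that the support is still nonempty, and call its edges \emph{marked}. Each face of $\hat Z$ has either two marked edges or none. A \emph{turn} at $x$ is a triple $(x;y,z)$ such that $xyz$ is a face of $\hat Z$ and $xy$, $xz$ are marked. The set of turns is finite and nonempty. We shall give each turn a successor.

Let $(x;y,z)$ be a turn, let $\tau=xyz$, and let $A$ be the set of vertices joined to $x$ by marked edges. In the subgraph of $\Lk_{\hat Z}(x)$ induced on $A\setminus\{y\}$, let $K$ be the vertex set of the component of $z$. An edge of the link which leaves $K$ ends either at $y$ or outside $A$. Call the edges of the second kind \emph{exits}. We choose an exit as follows.

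Suppose that $|K|<g$. The graph induced on $K\cup\{y\}$ is connected and its cone lies in $N_L(\tau)$, so it is a tree by Lemma \ref{tree}(b). It has a leaf other than $y$. As $Z$ is closed, this leaf has degree at least $2$ in the link, so it lies on an exit. Choose this exit.

Suppose that $|K|\ge g$. The set $K$ lies in a single class $U$. Adding $\chi_{x,U}$ does not decrease the support, so
\[
|U\setminus K|\ge|U\setminus A|\ge|U\cap A|\ge g.
\]
By tightness, more than $M$ edges of the link leave $K$. Since $\tau$ is regular, one of them corresponds to a face at distance greater than $R+2$ from $\tau$. This face does not contain $xy$, so the edge is an exit. Choose it.

Let $z=z_0,\dots,z_j$ be a simple path in $K$ leading to the chosen exit $z_jw$. We obtain a strip
\begin{equation}\label{fan}
xyz_0,\quad xz_0z_1,\quad\dots,\quad xz_{j-1}z_j,\quad xz_jw.
\end{equation}
The edge $xz_j$ is marked and $xw$ is not. Hence $z_jw$ is marked, and $(z_j;x,w)$ is a turn. This is the successor.

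On iterating, some turn recurs. The strips (\ref{fan}) between its two occurrences combine into one strip whose first and last faces coincide. In it, the fan at the vertex $x$ of each turn but the last consists of the faces (\ref{fan}) and at most one preceding face. This fan is short if $|K|<g$ and wide if $|K|\ge g$. All other fans have at most two faces. This contradicts Lemma \ref{strip}.
\end{proof}

\begin{corollary}\label{constant}
Let $\alpha$ be a $\Z_2$-valued function on the vertices of $X$ whose coboundary $\delta\alpha$ has finite support. Then on each strong component of $\hat Z$ the function $\alpha$ is constant outside a finite set.
\end{corollary}

\begin{proof}
Write $\delta\alpha=\sum a_{x,U}\chi_{x,U}$ on $\hat Z$, a finite sum. For a vertex $x$ of a face of $\hat Z$, let $U$ be the class at $x$ containing the other two vertices. The value $\alpha(x)+a_{x,U}$ is the same for the three vertices of the face, and the same for adjacent faces. It equals $\alpha(x)$ for all but finitely many $x$.
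\end{proof}

\subsection{The free product decomposition}

\begin{definition}\label{sat}
A set $B$ of edges of $Y$ is \emph{saturated} if
\begin{enumerate}
\item[(a)] no face has exactly two edges in $B$;
\item[(b)] there are no distinct vertices $v,z_1,\dots,z_g$ such that all $vz_iz_{i+1}$ are faces, all $z_iz_{i+1}$ lie in $B$, and no $vz_i$ lies in $B$.
\end{enumerate}
An edge of $X$ is \emph{open} if its projection is not in $B$.
\end{definition}

\begin{lemma}\label{escape}
Let $B$ be saturated, and let $K\subset X$ be a closed subcomplex with an open edge. Suppose that all faces of $K$ having an open edge are regular. Then $K$ contains an infinite strip of distinct faces, each having an open edge.
\end{lemma}

\begin{proof}
We walk from face to face of $K$ across open edges. By (a), a face entered through an open edge can be left through another one. As $K$ is closed, the walk never stops. Call the common vertex of the entering and leaving edges the pivot of the face, and change the pivot whenever possible.

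Suppose that $g$ consecutive faces have the same pivot. In the last $g-1$ of them, the edge opposite to the pivot is not open. By Lemma \ref{tree}(c) the strip formed by these faces embeds in $Y$, contrary to (b). So all fans are short, and by Lemma \ref{strip} no face is repeated.
\end{proof}

By Grushko's theorem $G\cong G_1*\dots*G_s*F_r$, where each $G_i$ is freely indecomposable and not free. The numbers $s$ and $r$ are determined by $G$.

\begin{theorem}\label{split}
Let $Z\subset Y$ be a nonempty tight subcomplex, and put $C=C(Y)$.
\begin{enumerate}
\item[(a)] One has $s\ge1$.
\item[(b)] With $r_0=e(Y)-f(Y)-e(C)+f(C)$, one has
\[
r_0-n\le r\le r_0+3\bigl(f(C)-f(Z)\bigr)+n^2/g.
\]
\item[(c)] Let $Y^\circ\subset Y$ be obtained by deleting faces without changing the fundamental group. Let $Z_1$ be a strong component of $Z$, and let $B$ be saturated. Suppose that every face of $C$ with an edge outside $B$ lies in $Z_1$, and that every nonempty closed subcomplex of $Y^\circ$ has an edge outside $B$. Then $s=1$.
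\end{enumerate}
\end{theorem}

\begin{proof}
Realize $G$ by a graph of groups with trivial edge groups, in which a central vertex with trivial group carries $r$ loops and is joined to $s$ vertices with groups $G_i$. Let $T$ be its Bass--Serre tree, and let $\pi$ be an equivariant map from the vertices of $X$ to those of $T$. For an edge $t$ of $T$, let $\alpha_t$ be the indicator function of the vertices of $X$ mapped to a chosen side of $t$. There are finitely many orbits of edges in $X$, and $t$ has trivial stabilizer. Hence $\delta\alpha_t$ has finite support, and Corollary \ref{constant} applies to $\alpha_t$.

(a) A strong component $W$ of $\hat Z$ is infinite, by Lemma \ref{escape} with $B=\emptyset$. So two of its faces have the same projection, and some $h\neq1$ in $G$ preserves $W$. If $s=0$, then $G$ acts freely on $T$, and $h$ translates along an axis. Let $t$ be an edge of the axis and $x$ a vertex of $W$. Then $\alpha_t$ takes each value infinitely often on the vertices $h^jx$, $j\in\Z$. This contradicts Corollary \ref{constant}.

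(b) The complex $Y$ collapses onto a complex $Y^*$ consisting of $C$, all vertices, and $r_0$ further edges. At least $r_0-n$ of these edges lie outside a given spanning tree, and each of those splits off a free factor $\Z$. This gives the lower bound.

For $1\le i\le r$ take an edge $t$ of $T$ over the $i$-th loop. For an edge $e$ of $Y$, let $\phi_i(e)$ be the sum of $\delta\alpha_t$ over all lifts of $e$. Then $\phi_i$ is a cocycle on $Y$. Its value on a loop representing $h\in G$ counts the translates of $t$ between $\pi(x)$ and $h\pi(x)$. So it is the exponent sum in $h$ of the $i$-th generator of $F_r$, modulo $2$. Hence the restrictions of $\phi_1,\dots,\phi_r$ to $Y^*$ are linearly independent. By Theorem \ref{cocycle}, their restrictions to $Z$ lie in the span of the projections of the star cocycles, and there are at most $n^2/g$ such projections. Finally, $Y^*$ has at most $r_0+3(f(C)-f(Z))$ edges outside $Z$. This gives the upper bound.

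(c) Suppose that $s\ge2$, and let $i\in\{1,2\}$. The preimage $X^\circ\subset X$ of $Y^\circ$ is simply connected. The group $G_i$ is finitely presented, so the identity of $G_i=\pi_1(X^\circ/G_i)$ factors through the fundamental group of a finite connected subcomplex of $X^\circ/G_i$. Since $G_i$ is not free, it does not embed in a free group, so this subcomplex has a nonempty core. Let $K_i\subset X$ be the preimage of that core. It is closed and has finitely many $G_i$-orbits of vertices.

The projection of $K_i$ is a closed subcomplex of $Y^\circ$. So it lies in $C$ and has an edge outside $B$. By Lemma \ref{escape}, $K_i$ has infinitely many vertices in some strong component $W_i$ of $\hat Z$ lying over $Z_1$. The group $G$ permutes these components transitively. After translating $K_2$ and conjugating $G_2$ we may assume that $W_1=W_2$.

Let $o_i$ be the vertex of $T$ fixed by $G_i$, and let $t$ be an edge between $o_1$ and $o_2$. For a vertex $x$ of $K_i$, the segment $[o_i,\pi(hx)]=h[o_i,\pi(x)]$ contains $t$ for only finitely many $h\in G_i$. Hence all but finitely many vertices of $K_i$ are mapped to the side of $t$ containing $o_i$. So $\alpha_t$ takes both values infinitely often on $W_1$, again contradicting Corollary \ref{constant}.
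\end{proof}

\section{The core of a random 2-complex}

\subsection{Known results and local structure}

We use the following results.

\begin{theorem}\label{known}
Let $np\to c<\infty$. There are constants $\kappa$ and $\xi_0>0$ such that a random complex $Y\in G(\Delta_n^{(2)},p)$ a.a.s.\ has the following properties.
\begin{enumerate}
\item[(a)] Inequality (\ref{iso}) holds, so $\pi_1(Y)$ is hyperbolic {\rm\cite[Lemmas 3.10 and 3.12]{BHK}}.
\item[(b)] The cohomological dimension of $\pi_1(Y)$ is at most $2$ {\rm\cite[Theorem A]{CF}}.
\item[(c)] Every nonempty closed subcomplex with at most $\xi_0n^2$ faces contains a tetrahedron {\rm\cite[Theorem 4.1]{ALLM}}.
\item[(d)] If $c<\gamma_2$, the core $C$ of $Y$ is a union of disjoint tetrahedra. If $c>\gamma_2$, then
\[
f(C)=\Bigl(\frac c3u^3+o(1)\Bigr)\binom n2,\qquad e(C)=(q+o(1))\binom n2,
\]
where $q=q(c)=\P(\Po(cu^2)\ge2)=1-(1-u)(1+cu^2)$ {\rm\cite[Theorem 1.1]{LP}}.
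\end{enumerate}
\end{theorem}

Parts (c) and (d) are stated in the sources for $p=c/n$. They extend to $np\to c$ by monotonicity and the continuity of $u(c)$. Until the last subsection we assume that $np\to c\in(\gamma_2,\infty)$.

We also use the local structure of $Y$, see \cite{ALLM} and \cite[Section 3]{LP}. Explore $Y$ to a fixed depth from a bounded number of edges, or from the edges of a face known to be present. Then a.a.s.\ each face encountered brings a new vertex, and the numbers of new faces on the edges encountered are asymptotically independent $\Po(c)$ variables. The limiting object is called the Poisson tree. By Chebyshev's inequality, the proportion of edges, faces or 4-cycles whose neighborhoods of fixed radius have a given property tends in probability to the corresponding probability for Poisson trees.

\subsection{Small subcomplexes}

\begin{lemma}\label{links}
There is $A\ge1$, and for each $\theta>0$ there is $\beta>0$, such that a.a.s.\ the following holds in every vertex link of $Y$. Any $s$ vertices span at most $As+\sqrt n$ edges, and they span at most $(1+\theta)s+\sqrt n$ edges if $s\le\beta n$.
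\end{lemma}

\begin{proof}
Each link is a random graph $G(n-1,p)$. The probability that some $s$ of its vertices span $j\ge s$ edges is at most
\[
\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{es^2p}{2j}\Bigr)^j\le\Bigl(\frac sn\Bigr)^{j-s}\Bigl(\frac{e^2nps}{2j}\Bigr)^j.
\]
This is at most $2^{-j}$ if $j\ge As$ with $A=e^2(c+1)$. It is also at most $2^{-j}$ if $j\ge(1+\theta)s$ and $s\le\beta n$ with $\beta$ small. Now sum over all links, all $s$, and all $j\ge\sqrt n$.
\end{proof}

A set of edges \emph{spans} a face if it contains its three edges.

\begin{lemma}\label{gap}
There is $\vartheta\in(0,1)$ such that for every sufficiently small $\xi>0$, a.a.s.\ no set of at most $\xi n^2$ edges spans more than $(1-\vartheta)\xi n^2$ faces of $Y$.
\end{lemma}

\begin{proof}
Take $\beta$ from Lemma \ref{links} for $\theta=1/(4A)$. Let $B$ be a set of at most $\xi n^2$ edges. Let $H$ be the set of vertices of degree greater than $\beta n$ in $B$, and let $b$ be the sum of their degrees. Let $m_i$ count the faces spanned by $B$ with exactly $i$ vertices in $H$. Summing the bounds of Lemma \ref{links} over the vertices outside $H$, and then over those in $H$, we get
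\[
3m_0+2m_1\le(1+\theta)(2|B|-b)+n^{3/2},\qquad m_1\le Ab+n^{3/2}.
\]
Adding $1/A$ times the second inequality to the first gives
\[
m_0+m_1\le\frac{2+2\theta}{2+1/A}\,|B|+n^{3/2}\le\Bigl(1-\frac1{4A+2}\Bigr)\xi n^2+n^{3/2}.
\]
Also $|H|\le2\xi n/\beta$. By Chernoff's inequality and a union bound over the at most $2^n$ sets $H$, a.a.s.\ $m_2+m_3\le c(2\xi n/\beta)^2$ for every $B$. So $\vartheta=1/(8A+4)$ works for all small $\xi$.
\end{proof}

\subsection{Stability of the core}

\begin{theorem}\label{stable}
For every $\eta>0$ there is $\epsilon>0$ such that a.a.s.\ every complex $Y'$ obtained from $Y$ by deleting at most $\epsilon n^2$ faces satisfies
\[
f(C(Y'))\ge f(C(Y))-\eta n^2.
\]
\end{theorem}

\begin{proof}
We show that a long sequence of collapses in $Y'$ would produce a subcomplex with too few edges.

\smallskip\noindent\emph{Step 1: weights.}
Let $h(y)=1-e^{-cy^2}$. Since $c>\gamma_2$, the function $h$ has at least three fixed points in $[0,u]$. Its derivative is strictly unimodal, so Rolle's theorem gives $h'(u)<1$. Fix $y<u$ so close to $u$ that
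\[
h(y)>y,\qquad h'(y)<1,\qquad c(u^3-y^3)<\eta.
\]
Put $\Phi(\lambda,\mu)=1-e^{-\lambda}(1+\lambda-\mu)$. This function increases in both variables on the region $0\le\mu\le\lambda$. The function $\varphi(z)=\Phi(cy^2,cz^2)$ satisfies $\varphi(y)=h(y)>y$, and $\varphi'<1$ on $[0,y]$. Hence the sequence $z_{-1}=0$, $z_j=\varphi(z_{j-1})$ eventually reaches or exceeds $y$. Let $D$ be the first index with $z_D\ge y$.

A \emph{flag} is a pair $(e,\sigma)$, where $e$ is an edge of a face $\sigma$ of $Y$. Let $w$ be a function from flags to $\{0,\dots,D,\infty\}$. A face $\tau\ne\sigma$ with edges $e,e',e''$ \emph{supports} $(e,\sigma)$ if $w(e',\tau)$ and $w(e'',\tau)$ are finite. Define a new function $\Psi w$ as follows:
\begin{itemize}
\item $\Psi w(e,\sigma)=0$ if the flag has at least two supporters;
\item $\Psi w(e,\sigma)=1+\max\{w(e',\tau),w(e'',\tau)\}$ if $\tau$ is the only supporter and this number is at most $D$;
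\item $\Psi w(e,\sigma)=\infty$ otherwise.
\end{itemize}
The operator $\Psi$ is monotone, so the functions $w_0=0$, $w_{t+1}=\Psi w_t$ form a non-decreasing sequence.

On the Poisson tree, the probabilities $x_j^{(t)}=\P(w_t\le j)$ satisfy
\[
x_j^{(t+1)}=\Phi\bigl(c(x_D^{(t)})^2,\;c(x_{j-1}^{(t)})^2\bigr),\qquad 0\le j\le D.
\]
By induction on $t$ we get $x_j^{(t)}\ge z_j$, and in particular $\P(w_t<\infty)\ge y$. Also $\P(w_{t+1}\ne w_t)\to0$, since each value changes at most $D+1$ times. Thus for any $\epsilon>0$ we can take $w=w_t$ with $t$ so large that a.a.s.
\begin{enumerate}
\item[(i)] at least $f(C(Y))-\eta n^2/2$ faces of $Y$ have $w<\infty$ on all three flags;
\item[(ii)] $\Psi w\ne w$ on at most $\epsilon n^2$ flags.
\end{enumerate}
Here (i) uses Theorem \ref{known}(d). Note that $D$ does not depend on $\epsilon$.

We now fix the constants. Put $Q=3^{D+1}$. Take $\beta$ small enough for Lemma \ref{links} with $\theta=1/(2Q)$, put $\theta_1=\beta/(200Q^2A)$, and then take $0<\zeta\le\eta/2$. We require of $\beta$ and $\zeta$ that
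\begin{equation}\label{consts}
(4\beta)^{1/(10Q)}\le\frac1{64c},\qquad(3\zeta/\beta)^{\theta_1}\le\frac1{64c}.
\end{equation}
Put $m=\lfloor\zeta n^2\rfloor$. Finally take $\epsilon$ so small that, for large $n$,
\begin{equation}\label{eps}
6\epsilon n^2\le\theta_1m,\qquad\sum_{j\le2\epsilon n^2}\binom{\binom n3}{j}p^j\le2^m.
\end{equation}

\smallskip\noindent\emph{Step 2: a forest of collapsed faces.}
Given $Y'$, we make a list of faces. It begins with the deleted faces. Then we collapse $Y'$ one face at a time, for as long as possible. When $\sigma$ is collapsed through an edge $e$ with $w(e,\sigma)<\infty$, we append $\sigma$ to the list. A face counted in (i) is either listed or belongs to $C(Y')$. So it suffices to show that the list has fewer than $m$ faces. Suppose otherwise, and let $S$ be the union of its first $m$ faces.

The \emph{roots} of $S$ are the deleted faces and the faces collapsed through a flag with $\Psi w\ne w$. Their number $b_0$ is at most $2\epsilon n^2$. For any other face $\sigma$ of $S$, call the edge $e$ through which it was collapsed its \emph{base}, the opposite vertex its \emph{apex}, and $w(e,\sigma)$ its \emph{weight}. Distinct faces have distinct bases. Each supporter of $(e,\sigma)$ was deleted, or was collapsed earlier through an edge other than $e$. Hence it precedes $\sigma$ in the list. Choose one supporter as the \emph{parent} of $\sigma$. This makes the faces of $S$ a forest in which every face has at most three children.

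Call the faces of weight $0$ \emph{forks}, and let $b_1$ be their number. The parent of a face of positive weight is a root or has smaller weight. So every face is at most $D$ generations below a root or a fork, and $m\le Q(b_0+b_1)$.

There are $2m+b_0$ flags $(e,\sigma)$ of $S$ in which $e$ is not the base of $\sigma$. Every edge of $S$ occurs in one of them, and the base of a fork occurs in at least two. Therefore
\begin{equation}\label{few}
e(S)\le2m+b_0-b_1\le2m+2b_0-m/Q.
\end{equation}

\smallskip\noindent\emph{Step 3: heavy vertices.}
Let $H$ be the set of vertices lying in at least $s=\lceil\beta n\rceil$ faces of $S$. Then $|H|\le3\zeta n/\beta$. Fix $v\in H$, and consider the first $s$ faces of the list containing $v$. Let $a_0$ count those which are roots or have apex $v$, and let $a_1$ count the forks among the others.

If the base of a face contains $v$, so do its supporters. Hence the argument of Step 2 gives $s\le Q(a_0+a_1)$. Counting only the flags whose edge contains $v$, it also shows that the $s$ faces have at most $s+a_0-a_1\le s+2a_0-s/Q$ edges at $v$. If $a_0\le s/(4Q)$, we obtain $s$ edges on at most $(1-1/(2Q))s$ vertices in the link of $v$, contrary to Lemma \ref{links}. So $a_0>s/(4Q)$. Summing over $v\in H$, we find
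\begin{equation}\label{heavy}
\frac{\beta n}{4Q}\,|H|\le3b_0+\#\{\text{faces of $S$ with apex in $H$}\}.
\end{equation}

\smallskip\noindent\emph{Step 4: counting forests.}
Reorder the faces of $S$ breadth first, starting with the roots and breaking ties lexicographically. The forest is determined by its set of roots, by which edges of each face carry children, and by the successive apexes.

Consider any rule which, given the earlier faces and the base of the next face, specifies a set of at most $\nu n$ vertices, where $\nu<1$. By (\ref{eps}), the expected number of such forests in $Y$ with $m$ faces, at most $2\epsilon n^2$ roots, and at least $\theta' m$ apexes in their specified sets is at most
\[
2^m\cdot8^m\cdot2^m\cdot(np)^m\nu^{\theta'm}.
\]
The first three factors account for the roots, the shape, and the positions of these apexes. If $\nu^{\theta'}\le1/(64c)$, this bound is $e^{-\Omega(n^2)}$. So a.a.s.\ no such forest exists, even for $2^n$ rules simultaneously. We apply this twice, using (\ref{consts}).

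First let the specified set be any fixed set of at most $3\zeta n/\beta$ vertices. We find that fewer than $\theta_1m$ faces of $S$ have apex in $H$. By (\ref{eps}) and (\ref{heavy}), $n|H|\le8Q\theta_1m/\beta=m/(25QA)$. Each vertex lies in at most $2An$ faces by Lemma \ref{links}. Hence fewer than $m/(10Q)$ faces of $S$ meet $H$.

Next let the specified set consist of the neighbors of the two ends of the base in the union of the earlier faces, provided there are at most $4\beta n$ of them, and let it be empty otherwise. The proviso holds for every face of $S$ missing $H$. Fewer than $m/(10Q)$ apexes lie in their specified sets.

Every remaining non-root face brings two new edges. So
\[
e(S)\ge2\Bigl(m-b_0-\frac m{5Q}\Bigr).
\]
Together with (\ref{few}) this gives $b_0\ge3m/(20Q)$, whereas $b_0\le\theta_1m/3$. This contradiction completes the proof.
\end{proof}

\subsection{Connectivity of the core}

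\begin{lemma}\label{giant}
For every $\theta>0$ there is $\eta>0$ such that a.a.s.\ the following holds. Every subcomplex $Z$ of $C=C(Y)$ with $f(Z)\ge f(C)-\eta n^2$ has a strong component containing all but at most $\theta n^2$ edges of $C$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is small. Write $Y=Y_1\cup Y_2$, where $Y_1$ and $Y_2$ are independent random complexes with parameters $c'/n$ and $(c-c'+o(1))/n$. Let $\Gamma$ be the 1-skeleton of $C(Y_1)$. By Theorem \ref{known}(d), we can choose $c'\in(\gamma_2,c)$ so that a.a.s.\ $\Gamma$ has at least $2\theta n^2$ edges and misses at most $\theta n^2/2$ edges of $C$. Call a red and blue coloring of the edges of $\Gamma$ \emph{balanced} if each color is used at least $\theta n^2/2$ times. A triangle of $\Gamma$ is \emph{mixed} if it has edges of both colors.

We first show that there is $\mu>0$ such that a.a.s.\ every balanced coloring has at least $\mu n^3$ mixed triangles. Let $\Gamma_t\supset\Gamma$ consist of the edges $e$ which still lie in two faces after $t$ steps of collapsing $Y_1$ without using $e$. This is a local property. On the Poisson tree it has probability $q_t=\P(\Po(c'u_t^2)\ge2)$, where $u_0=1$ and $u_{t+1}=1-e^{-c'u_t^2}$. So $\Gamma_t$ has $(q_t^4+o(1))n^4$ labelled 4-cycles, and $q_t\to q=q(c')$. Thus a.a.s.\ $\Gamma$ has density $q+o(1)$ and at most $(q^4+o(1))n^4$ labelled 4-cycles, so it is quasi-random \cite{CGW}. In particular, the common neighborhoods of all but $o(n^4)$ quadruples of vertices span $(q^9/2+o(1))n^2$ edges.

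If $ab$ is red, $a'b'$ is blue, and $xy$ is an edge in the common neighborhood of $a,b,a',b'$, then one of the triangles $abx$, $axy$, $a'xy$, $a'b'x$ is mixed. There are $\Omega(n^6)$ such configurations, and each triangle lies in $O(n^3)$ of them. This gives $\mu$.

Let $\mathcal B$ be the set of balanced colorings in which at most $\eta n^2$ faces of $C(Y_1)$ are mixed. Such a coloring is determined by these faces, the colors of their edges, and the color of one edge in each strong component of $C(Y_1)$. By Theorem \ref{known}(c), a.a.s.\ there are at most $n$ such components. Hence
\[
|\mathcal B|\le2^n\sum_{j\le\eta n^2}\binom{f(Y_1)}{j}8^j\le e^{\eta'n^2},
\]
where $\eta'\to0$ as $\eta\to0$. The set $\mathcal B$ depends only on $Y_1$. For each of its members, Chernoff's inequality shows that $Y_2$ contains at least $(c-c')\mu n^2/2$ mixed triangles, except with probability $e^{-\mu'n^2}$, where $\mu'>0$ does not depend on $\eta$. So for small $\eta$, a.a.s.\ every coloring in $\mathcal B$ has more than $\eta n^2$ mixed faces in $Y_2$. Consequently every balanced coloring has more than $\eta n^2$ mixed faces in $Y$. These faces lie in $C$, since their edges lie in the closed complex $C(Y_1)$. So one of them lies in $Z$.

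Now suppose that $Z$ has no strong component as required. Partition the edges of $\Gamma$ according to the strong components of $Z$, treating edges in no face of $Z$ as singletons. Each part misses more than $\theta n^2/2$ edges of $\Gamma$. Color the parts red in decreasing order of size until at least $\theta n^2/2$ edges are red, and color the others blue. This coloring is balanced and no face of $Z$ is mixed, a contradiction.
\end{proof}

\subsection{The thresholds}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $a<\infty$, so that $p=O(n^{-v_k/f_k})$. There are finitely many possible images $S$ of non-injective immersions of $S_k$, and $n^{v(S)}p^{f(S)}\to0$ for each of them by Lemma \ref{images}. So a.a.s.\ $Y$ is collapsible to a graph in at most $k$ steps if and only if it contains no copy of $S_k$.

The expected number of copies tends to $a/6$. Any $j\ge1$ faces of a 2-tree have at least $j+2$ vertices. Hence the expected number of pairs of copies sharing $j$ faces, $0<j<f_k$, is
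\[
O\bigl(n^{2v_k-j-2}p^{2f_k-j}\bigr)=O\bigl(n^{-2+2j/f_k}\bigr)=o(1).
\]
By the inequalities of Harris and Janson \cite{JLR}, the probability that there is no copy tends to $e^{-a/6}$. The case $a=\infty$ follows by monotonicity.

(b) Theorem \ref{known} provides $\xi_0$ and $\kappa$, and hence $R$. Take $\vartheta$ and $\xi\le\min(\xi_0,1)$ as in Lemma \ref{gap}, and put $\theta=\vartheta\xi/20$. Let $\eta\le\theta$ be any positive number small enough for Lemma \ref{giant} and less than $cu^3/12$. Take $\epsilon$ from Theorem \ref{stable}. By the local structure of $Y$, we can choose $M$ so that a.a.s.\ at most $\epsilon n^2/3$ faces $\sigma$ have more than $M$ faces in $N_{R+2}(\sigma)$. Then choose $g\ge\max(2M/\epsilon,1/\eta)$, which determines $L$.

A.a.s.\ $N_L(\sigma)$ is a 2-tree for all but $o(n^2)$ faces, so at most $\epsilon n^2/2$ faces are irregular. By Lemma \ref{clean} and Theorem \ref{stable}, the core $C$ of $Y$ a.a.s.\ contains a nonempty tight subcomplex $Z$ with $f(C)-f(Z)\le\eta n^2$. Theorem \ref{split}(a),(b) shows that $s\ge1$ and $r_0-n\le r\le r_0+4\eta n^2$. By Theorem \ref{known}(d),
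\[
r_0=\Bigl(1-\frac c3-q+\frac c3u^3+o(1)\Bigr)\binom n2=(\rho(c)+o(1))\binom n2.
\]
Since $\eta$ can be taken arbitrarily small, $r$ is as claimed.

Next we show that $s=1$. A.a.s.\ no two tetrahedra of $Y$ share a face, since $n^5p^7\to0$. Deleting one face from each gives a complex $Y^\circ$ with the same fundamental group. Let $Z_1$ be the strong component of $Z$ given by Lemma \ref{giant}, and let $B_0$ be the set of edges of those faces of $C$ which are not in $Z_1$. Such an edge either lies in a face of $C$ missing from $Z$, or is not an edge of $Z_1$. So
\[
|B_0|\le(3\eta+\theta)n^2\le\vartheta\xi n^2/5.
\]
Enlarge $B_0$ to a saturated set $B$ as follows. When Definition \ref{sat}(a) fails, add the third edge of the face. When (b) fails, add the $g$ edges $vz_i$, thereby spanning at least $g-1$ new faces. If the set ever exceeded $\xi n^2$ edges, then just before that moment it would span at least
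\[
(1-1/g)\bigl(\xi n^2-g-|B_0|\bigr)>(1-\vartheta)\xi n^2
\]
faces, because $1/g\le\vartheta/20$. This contradicts Lemma \ref{gap}. Hence $|B|\le\xi n^2$, and $B$ spans fewer than $\xi_0n^2$ faces. By Theorem \ref{known}(c), every nonempty closed subcomplex of $Y^\circ$ has an edge outside $B$. Theorem \ref{split}(c) now gives $s=1$.

The group $G_1$ is hyperbolic, being a free factor of a hyperbolic group. By Theorem \ref{known}(b) it has cohomological dimension at most $2$, so it is torsion-free. It is also freely indecomposable and not free. By the theorems of Stallings \cite{St}, it therefore has one end and cohomological dimension $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
Let $c<\gamma_2$. By Theorem \ref{known}(d), a.a.s.\ deleting one face from each tetrahedron leaves a complex with the same fundamental group which collapses to a graph. So $\pi_1(Y)$ is free, as in \cite{N}. A tetrahedron forces $H_2(Y)\ne0$, and the number of tetrahedra is asymptotically Poisson with mean $c^4/24$. This gives both limits. For $\gamma_2<c<\infty$, the group $\pi_1(Y)$ is a.a.s.\ not free by Theorem \ref{main}(b), so $Y$ is not homotopy equivalent to a graph. For $c=\infty$, a.a.s.\ $f(Y)>e(Y)$, and hence $H_2(Y)\ne0$.
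\end{proof}

\end{document}
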